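\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\operatorname{En}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\widehat f}

\title{Sharp thresholds for triangles and simplices over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett, Iosevich and Pakianathan proved that $Cp^{7/4}$ points of $\F_p^2$, $p\equiv3\pmod 4$, determine a positive proportion of all congruence classes of triangles. They asked whether there is a threshold, such as $p^{3/2}$. We prove that $p^{3/2}$ is the threshold, with no logarithmic loss. We also find the threshold in every dimension $d\ge3$, for every odd prime and every nondegenerate form. For configurations of $k+1$ points it is $p^{d-(d-1)/k}$ if $k\ge d$, and $p^{(d+k)/2-1+1/k}$ if $3\le k\le d$ and $d-k$ is even. These results follow from a sharp moment estimate for the overlap of a set with its image under a random rigid motion.
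\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. Give $V=\F_p^d$ a nondegenerate symmetric bilinear form $x\cdot y$, and put $Q(x)=x\cdot x$. Two tuples in $V^{k+1}$ are \emph{congruent} if a map $x\mapsto\theta x+z$, with $\theta\in O(V)$, takes one to the other. The simplex problem asks how large $E\subset V$ must be to determine a positive proportion of the congruence classes. Throughout, constants depend only on $d$ and $k$.

\subsection*{Previous results}
For triangles in the plane with $p\equiv3\pmod4$, Bennett, Iosevich and Pakianathan \cite{BIP} obtained the exponent $7/4$ and mentioned $3/2$ as a possible threshold. Bennett, Hart, Iosevich, Pakianathan and Rudnev \cite{BHIPR} improved $7/4$ to $8/5$. For $k$-simplices in dimension $d$ they obtained $d-\frac{d-1}{k+1}$, and for $k=d$ they showed that the exponent is at least $d-1+\frac1d$. McDonald \cite{Mc} extended their upper bound to $k>d$.

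For $2\le k<d$, Pham, Shen and Xue \cite{PSX2} found the sharp exponent $\frac{d+k-1}2$ when $d-k$ is odd. When $d-k$ is even they obtained $\frac{d+k}2-1+\frac2{k+1}$, and $\frac d2+\frac35$ for triangles \cite{PSX1}. The loss in these bounds is inherited from the critical case $k=d$. To my knowledge these were the best known exponents. Lower bounds in terms of $|E|$ for the number of planar classes are studied in \cite{PHSTX}. For distances ($k=1$), see \cite{PSTX}.

\subsection*{New results}
Let $P_k(E)$ be the proportion of tuples in $V^{k+1}$ that are congruent to a tuple in $E^{k+1}$. If $k\ge d$, all but a proportion $O(1/p)$ of the tuples affinely span $V$, and the classes of spanning tuples have equal size. So $P_k(E)$ is, up to $O(1/p)$, the proportion of these classes determined by $E$.

\begin{theorem}\label{main}
Let $k\ge d\ge2$. If $d=2$, assume that $Q$ is anisotropic. If $E\subset V$ has size $Kp^{d-(d-1)/k}$, then
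\[
P_k(E)\ge1-O(K^{-k}).
\]
Conversely, for every size $Kp^{d-(d-1)/k}\le p^d$ that is a multiple of $p^{d-1}$, some set of that size has $P_k(E)=O(K^k)$.
\end{theorem}

The form $x_1^2+x_2^2$ is anisotropic when $p\equiv3\pmod4$. So in the setting of \cite{BIP}, any $Kp^{3/2}$ points determine all but a proportion $O(K^{-2})$ of the triangles, and $p^{3/2}$ is the exact order of the threshold. For $d$-simplices in $\F_p^d$ the threshold is $p^{d-1+1/d}$. The converse is the example of \cite{BHIPR}; the lower bound on $P_k(E)$ is new.

Call a simplex \emph{nondegenerate} if the Gram matrix of its edges $x_i-x_0$ is nonsingular.

\begin{theorem}\label{lowk}
Let $2\le k\le d$ with $d-k$ even. If $k=2$, assume that $V$ is not an orthogonal sum of hyperbolic planes. If $|E|\ge Cp^{(d+k)/2-1+1/k}$, then $E$ determines $\gtrsim p^{k(k+1)/2}$ classes of nondegenerate $k$-simplices. The order of magnitude of this threshold is optimal.
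\end{theorem}

Together with the odd-codimension theorem of \cite{PSX2}, this determines the sharp exponent over prime fields for all $d\ge3$ and $k\ge3$. Over other fields the method improves the known exponents but does not reach the lower bound.

\begin{theorem}\label{allq}
Let $q$ be an odd prime power and let $4\le k\le d$ with $d-k$ even. Every $E\subset\F_q^d$ with $|E|\ge Cq^{(d+k)/2-1+1/(k-1)}$ determines $\gtrsim q^{k(k+1)/2}$ classes of nondegenerate $k$-simplices.
\end{theorem}

We do not treat the hyperbolic plane.

\subsection*{The moment estimate}
Let $\Gamma=O(V)$ if $d\ge3$ and $\Gamma=SO(V)$ if $d=2$. Let $G$ be the group of motions $g(x)=\theta(x+z)$ with $\theta\in\Gamma$, $z\in V$. The symbol $\E$ denotes a uniform average.

\begin{theorem}\label{moment}
Let $d,k,Q$ be as in Theorem \ref{main}. Let $f:V\to[0,M]$ have mean $1$, and put $\nu(g)=\E_xf(x)f(gx)$. If $M^k\le p^{d-1}$, then
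\[
\E_{g\in G}|\nu(g)-1|^{k+1}\lesssim M^k/p^{d-1}.
\]
\end{theorem}

The argument of \cite{BHIPR} combines the variance of $\nu$ with $\nu\le M$. It gives $M^{k+1}$ in place of $M^k$, and $M^{k+1/2}$ in the plane.

In the plane, our sets are too large for the Guth--Katz type bound available in characteristic $p$ to be efficient. We apply that bound to the large Fourier coefficients of $f$ instead. They have additive structure, so a rotation that preserves many of them produces many rich rigid motions of the frequency plane. For $d\ge3$ we compare $\nu-1$ with its square function over lines through the origin in frequency space. The error has a small fourth moment, and each line is a one-dimensional problem.

We use two recent incidence theorems, both currently preprints. Theorem A is used only for $d\ge3$, and Theorem B only for $d=2$.

\begin{thmA}[Lewko {\cite[Theorem 1]{Le}}; see also Miao--Xie \cite{MX}]
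Any $m$ points and $n$ lines in $\F_p^2$ have at most $3(mn)^{2/3}+m+n+mn/p$ incidences.
\end{thmA}

\begin{thmB}[Pham--Shen--Tran--Xue {\cite[Theorem 1.4]{PSTX}}]
Consider $n<p^2/6$ lines in $\F_p^3$, at most $s$ of them in any plane. For $t\ge3$, the number of points on at least $t$ of the lines is $\lesssim(n^{3/2}+ns)/t^2+n/t$.
\end{thmB}

\section{Preliminaries}

We use Witt's extension theorem freely. We also use that for $r>1$ the weak $L^r$ quasinorm is equivalent to a norm. Write $S_a=\{\xi\ne0:Q(\xi)=a\}$.

\begin{lemma}\label{basic}
Let $v_1,\dots,v_j\in V$ be linearly independent, with $j<d$. At most $2p^{d-j-1}$ vectors $v$ outside their span have prescribed values of $Q(v)$ and of all $v\cdot v_i$.
\end{lemma}

\begin{proof}
Let $U$ be the span and $v$ one such vector. The others are $v+w$ with $w\in U^\perp$ and $2v\cdot w+Q(w)=0$. Since $v\notin U$, this polynomial on $U^\perp$ has nonzero linear part. So it has at most $2p^{d-j-1}$ zeros.
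\end{proof}

The lemma bounds stabilizers by choosing the images of basis vectors in turn. Since $|\Gamma|\asymp p^{d(d-1)/2}$, for independent $\xi,\xi'$ and any $\zeta,\zeta'$ we get
\begin{equation}\label{orbit}
\Pr(\theta\xi=\zeta)\lesssim p^{1-d},\qquad
\Pr(\theta\xi=\zeta,\ \theta\xi'=\zeta')\lesssim p^{3-2d}.
\end{equation}

Fix a nontrivial additive character $\chi$. By the standard Gauss sum evaluation (see \cite[\S2.4]{PSX2}), the sums $\sum_x(1_{Q(x)=0}-1/p)\chi(\xi\cdot x)$ have modulus at most $p^{\lfloor d/2\rfloor}$. Hence, for $X,Y\subset V$,
\begin{equation}\label{null}
\#\{(x,y)\in X\times Y:Q(x-y)=0\}\le|X||Y|/p+p^{\lfloor d/2\rfloor}(|X||Y|)^{1/2}.
\end{equation}

Let $f$ be as in Theorem \ref{moment} and put $\hf(\xi)=\E_xf(x)\chi(-\xi\cdot x)$. Then $|\hf|\le1$ and $\sum|\hf|^2\le M$. Moreover
\[
\nu(g)-1=\sum_{\xi\ne0}b_\theta(\xi)\chi(\xi\cdot z),\qquad
b_\theta(\xi)=\overline{\hf(\xi)}\,\hf(\theta\xi),\qquad \sum_\xi|b_\theta(\xi)|\le M.
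\]
By Plancherel and \eqref{orbit},
\begin{equation}\label{var}
\E\nu=1,\qquad \E(\nu-1)^2\lesssim M^2/p^{d-1}.
\end{equation}

\section{The plane}

Identify $V$ with $\F_{p^2}$ and $Q$ with the norm. Then $\Gamma$ consists of the $p+1$ elements of norm one, and it acts simply transitively on each circle $S_a$, $a\neq0$. We have $M\le p^{1/2}$. Since $|\nu-1|\le M$, it suffices to prove
\begin{equation}\label{cube}
\E|\nu-1|^3\lesssim M^2/p.
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{rich}
Let $A,B\subset V$, $n=|A||B|$, and $j(\theta,z)=|(\theta A+z)\cap B|$. For nonempty $R\subset\Gamma$,
\[
\sum_{\theta\in R}\ \sum_{z:\,j(\theta,z)\ge3}j(\theta,z)^2\lesssim(n^{3/2}+n^2/p)\log(2|R|).
\]
The omitted terms, with $j\le2$, sum to at most $2|R|n$.
\end{lemma}

\begin{proof}
Note that $j\le\sqrt n$ and $\sum_zj(\theta,z)=n$. This gives the last claim. We show that for $3\le t\le\sqrt n$,
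\begin{equation}\label{weak}
\#\{(\theta,z)\in\Gamma\times V:j(\theta,z)\ge t\}\lesssim(n^{3/2}+n^2/p)/t^2.
\end{equation}

First let $n<p^2/6$. We use the Elekes--Sharir parametrization \cite{ES,GK} as in \cite{BIP}. Translations contribute at most $n/t\le n^{3/2}/t^2$. Fix $i\ne0$ with $i^p=-i$. Every other motion is the rotation by $(r+i)/(r-i)$ about $c$, for a unique $(c,r)\in V\times\F_p$. It maps $x$ to $y$ exactly when
\[
c=\frac{x+y}2+r\,\frac{x-y}{2i}.
\]
So $A\times B$ gives $n$ distinct lines in $\F_p^3$. Two of them with the same $x$, or the same $y$, are disjoint and not parallel. A plane therefore contains at most $\min(|A|,|B|)\le\sqrt n$ of them, and Theorem B gives \eqref{weak}.

If $n\ge p^2/6$, partition $A\times B$ into $h\lesssim n/p^2$ product sets of size less than $p^2/6$. By the first case, $j$ is at most $2h$ plus a sum of $h$ functions of weak $\ell^2$ norm $O(p^{3/2})$. This gives \eqref{weak} for $t\ge4h$. For $t<4h$ it follows from $|G|\lesssim p^3$.

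Finally, the terms with $j\le\sqrt n/|R|$ contribute at most $n^{3/2}$. Apply \eqref{weak} to each of the remaining $O(\log(2|R|))$ dyadic ranges.
\end{proof}

Let $\En(Y)$ be the number of solutions of $y_1+y_2=y_3+y_4$ in $Y$. The next lemma is a known property of the large spectrum; compare \cite{Sh}.

\begin{lemma}\label{spec}
If $|\hf|>\lambda/2$ on $Y$, then $\En(Y)\ge\lambda^4|Y|^4/(16M)$.
\end{lemma}

\begin{proof}
Put $u(x)=\sum_{\xi\in Y}\chi(\xi\cdot x)\hf(\xi)/|\hf(\xi)|$. With normalized norms,
\[
\lambda|Y|/2\le\E f\bar u\le\|f\|_{4/3}\|u\|_4\le M^{1/4}\En(Y)^{1/4}.\qedhere
\]
\end{proof}

\subsection{Decomposing the spectrum}
For each dyadic $\lambda\le1$, start with $Y=\{\xi\ne0:\lambda/2<|\hf(\xi)|\le\lambda\}$. If $Y$ is nonempty, write
\[
N=|Y|,\qquad \En(Y)=N^3/J,\qquad \eps=\lambda^3N/M,\qquad r_Y(u)=|Y\cap(Y+u)|.
\]
The convolution $(1_Y*r_Y)(\xi)=\sum_{y\in Y}r_Y(\xi-y)$ has sum $\En(Y)$ over $\xi\in Y$. Hence
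\[
X=\{\xi\in Y:(1_Y*r_Y)(\xi)\ge N^2/(2J)\}
\]
is nonempty, and $\En(Y\setminus X)\le\En(Y)/2$. Call $X$ a \emph{piece}, with parent $Y$ and parameters $\lambda,N,J,\eps$. Replace $Y$ by $Y\setminus X$ and repeat. The pieces partition the nonzero frequencies in the support of $\hf$.

Plancherel and Lemma \ref{spec} give the first two bounds below, and the others follow:
\begin{equation}\label{par}
\lambda^2N\lesssim M,\quad \lambda^4NJ\lesssim M,\quad \eps\lesssim\lambda\le1,\quad 1\le J\lesssim\eps^{-2},\quad \eps M\le N\lesssim M\eps^{-2}.
\end{equation}
If $\eps\ge\delta$, then $\lambda\gtrsim\delta$ and $\delta^5\lesssim\En(Y)/M^3\lesssim\delta^{-6}$. The energy at least halves at each step, so there are $O(\log^2(2+1/\delta))$ such pieces. Therefore
\begin{equation}\label{sumeps}
\sum_{\text{pieces}}\eps^{1/60}\lesssim1.
\end{equation}

Fix pieces $X_1,X_2$, with parents $Y_i$ and parameters $\lambda_i,N_i,J_i,\eps_i$. From now on $\lambda,N,J,\eps$ denote the \emph{geometric means} of the two sets of parameters. They satisfy \eqref{par} and $\lambda^3N=\eps M$. Put
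\[
Z_\theta=X_1\cap\theta^{-1}X_2,\qquad T(R)=\lambda^6\sum_{\theta\in R}\big(|Z_\theta|\En(Z_\theta)\big)^{1/2}.
\]

\begin{proposition}\label{pair}
$T(\Gamma)\lesssim M^2\eps^{1/10}$.
\end{proposition}

This implies \eqref{cube}. Indeed, $\nu-1$ is the sum over pairs of pieces of the functions $u=\sum_{\xi\in Z_\theta}b_\theta(\xi)\chi(\xi\cdot z)$. We have $|b_\theta|\le\lambda^2$ on $Z_\theta$ and $\E_z|u|^3\le(\E_z|u|^2\,\E_z|u|^4)^{1/2}$. So $\E_g|u|^3\le T(\Gamma)/(p+1)$. Now use the triangle inequality in $L^3(G)$ and \eqref{sumeps}.

\subsection{Proof of Proposition \ref{pair}}
A subset $A$ of a circle has $\En(A)\le3|A|^2$; this is the circle estimate used in \cite{CEHIK,BHIPR}. So Lemma \ref{spec} gives $|X_i\cap S_a|\lesssim M^{1/2}\lambda_i^{-2}$. By Cauchy--Schwarz,
\begin{equation}\label{Z1}
\sum_\theta|Z_\theta|=\sum_a|X_1\cap S_a||X_2\cap S_a|\lesssim M^{1/2}\lambda^{-2}N.
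\end{equation}
Trivially $|Z_\theta|\le N$ and $\sum_\theta|Z_\theta|\le N^2$.

Next, $\En(Z_\theta)=\sum_u|(Z_\theta+u)\cap Z_\theta|^2$. The intersections of size at most $2$ contribute at most $2\sum_\theta|Z_\theta|^2\le2N^3$ in total. For the others use $|(Z_\theta+u)\cap Z_\theta|\le|(\theta X_1+\theta u)\cap X_2|$ and Lemma \ref{rich}. This gives
\begin{equation}\label{Z2}
\sum_{\theta\in R}\En(Z_\theta)\lesssim(N^3+N^4/p)\log(2|R|).
\end{equation}

\smallskip
\noindent\emph{Case 1: $\eps\le M^{-3/10}$.}
Take $R=\{\theta:Z_\theta\ne\emptyset\}$, so that $|R|\le N^2$. By Cauchy--Schwarz, \eqref{Z1} and \eqref{Z2},
\[
T(\Gamma)^2\lesssim M^{1/2}\big(\lambda^{10}N^4+\lambda^{10}N^5/p\big)\log(2N).
\]
Here $\lambda^{10}N^4=(\lambda^3N)^2(\lambda^2N)^2\lesssim\eps^2M^4$ and $M^{1/2}\le\eps^{-5/3}$. Since $N\le p^2$, we also have $\lambda^2N=(\eps M)^{2/3}N^{1/3}\le M(\eps p)^{2/3}$. Combined with $\lambda^2N\lesssim M$, this gives $\lambda^{10}N^5\lesssim M^5(\eps p)^{1/4}$. Using $M^{3/2}\le p^{3/4}$ and $N\lesssim\eps^{-6}$, we obtain
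\[
T(\Gamma)^2\lesssim M^4(\eps^{1/3}+\eps^{1/4})\log(2+1/\eps)\lesssim M^4\eps^{1/5}.
\]

\smallskip
\noindent\emph{Case 2: $\eps>M^{-3/10}$.}
Now \eqref{par} and $M^2\le p$ give
\begin{equation}\label{small}
N\lesssim p,\qquad NJ/p\lesssim M^{-1}\eps^{-4}\le\eps^{-2/3}.
\end{equation}
Since $\En(Z_\theta)\le|Z_\theta|^3$, each $\theta$ contributes at most $\lambda^6|Z_\theta|^2$ to $T$. By \eqref{Z1}, the rotations with $\lambda^2|Z_\theta|\le M^{1/2}\eps^{1/10}$ contribute $O(M^2\eps^{1/10})$ in total, and only $O(N\eps^{-1/10})$ rotations remain.

For dyadic $L\ge1$, let $R_L$ be the set of remaining rotations with $N/(2L)<|Z_\theta|\le N/L$. Assume it is nonempty and put $\Lambda=\log(2|R_L|)$. We claim that
\begin{equation}\label{RL}
|R_L|\lesssim L\,\eps^{-7/2}\Lambda.
\end{equation}

Let $w_i$ equal $r_{Y_i}$ where $r_{Y_i}\ge N_i/(4J_i)$, and $0$ elsewhere. Then $1_{Y_i}*w_i\ge N_i^2/(4J_i)$ on $X_i$. Put
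\[
\alpha(\theta,z)=|(\theta Y_1+z)\cap Y_2|,\qquad \beta(\theta,z)=\sum_uw_1(u)w_2(\theta u+z).
\]
Group the solutions of $\theta(y_1+u_1)=y_2+u_2$ by $z=y_2-\theta y_1$. For $\theta\in R_L$ this gives
\begin{equation}\label{lower}
\sum_z\alpha(\theta,z)\beta(\theta,-z)=\sum_\xi(1_{Y_1}*w_1)(\xi)\,(1_{Y_2}*w_2)(\theta\xi)\gtrsim\frac NL\cdot\frac{N^4}{J^2}.
\end{equation}

We bound $\alpha$ and $\beta$ in $\ell^2(R_L\times V)$. By Lemma \ref{rich} and \eqref{small},
\[
\|\alpha\|^2\lesssim N^3\Lambda+|R_L|N^2\lesssim N^3\eps^{-1/10}\Lambda.
\]
Split $w_i$ into $O(\log(2J_i))$ dyadic levels $D_i=\{r_i\le w_i<2r_i\}$. Each satisfies $r_i|D_i|\le N_i^2$ and $r_i^2|D_i|\le N_i^3/J_i$. For a pair of levels put $\rho=r_1r_2$ and $n=|D_1||D_2|$. Then $\rho n\le N^4$ and $\rho^2n\le N^6/J^2$, so $\rho^2n^{3/2}\le N^7/J$. Lemma \ref{rich}, the triangle inequality and \eqref{small} give
\[
\|\beta\|^2\lesssim\log^4(2J)\Big(\frac{N^7}J\Lambda+\frac{N^8}p\Lambda+|R_L|\frac{N^6}{J^2}\Big)\lesssim\log^4(2J)\,\frac{N^7}J\,\eps^{-2/3}\Lambda.
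\]
Sum \eqref{lower} over $R_L$ and apply Cauchy--Schwarz. The result is
\[
|R_L|\lesssim LJ^{3/2}\log^2(2J)\,\eps^{-23/60}\Lambda.
\]
Since $J\lesssim\eps^{-2}$, this proves \eqref{RL}. In particular $\Lambda\lesssim\log(2+L/\eps)$.

Recall that $\lambda^6N^2=\eps^2M^2$. Using \eqref{Z2} in the first line and the trivial energy bound in the second,
\begin{align*}
T(R_L)&\lesssim\lambda^6(|R_L|N/L)^{1/2}(N^3\Lambda)^{1/2}\lesssim M^2\eps^{1/4}\Lambda,\\
T(R_L)&\le\lambda^6|R_L|N^2/L^2\lesssim M^2\eps^{-3/2}\Lambda/L.
\end{align*}
Summing the smaller bound over dyadic $L$ gives $O(M^2\eps^{1/4}\log^2(2+1/\eps))$. This proves the proposition, and with it Theorem \ref{moment} for $d=2$.\qed

\section{Dimension at least three}\label{high}

Put $n=k+1\ge4$, and note that $M\le p^{1-1/d}$. For a line $\ell$ through the origin let
\[
\nu_\ell(g)=\sum_{\xi\in\ell\setminus0}b_\theta(\xi)\chi(\xi\cdot z),\qquad m_\ell=\sum_{\xi\in\ell\setminus0}|\hf(\xi)|^2,\qquad \mathcal S^2=\sum_\ell\nu_\ell^2.
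\]
The $\nu_\ell$ are real, $\sum m_\ell\le M$, and $\mathcal S\le M$.

Write $\nu-1=\nu^{\rm an}+\nu^{\rm is}$, separating the anisotropic lines from the isotropic ones. The square of either part is at most $\mathcal S^2+|\Psi|$, where
\[
\Psi(g)=\sum_{(\xi,\xi')}b_\theta(\xi)b_\theta(\xi')\chi((\xi+\xi')\cdot z).
\]
The sum runs over linearly independent pairs of anisotropic vectors for $\nu^{\rm an}$, and of isotropic vectors for $\nu^{\rm is}$. Since $|\Psi|^{n/2}\le M^{n-4}|\Psi|^2$, Theorem \ref{moment} follows from
\begin{equation}\label{goals}
\E\mathcal S^n\lesssim M^{k}/p^{d-1},\qquad \E|\Psi|^2\lesssim M^3/p^{d-1}.
\end{equation}

Call a pair occurring in $\Psi$ \emph{exceptional} if $d=3$ and it spans a degenerate plane, or if $d=4$ and it spans a totally isotropic plane. Call the other pairs \emph{regular}. Accordingly write $\Psi=\Psi_{\rm reg}+\Psi_{\rm exc}$.

\subsection{The square function}

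\begin{lemma}\label{affine}
Let $F,F':\F_p\to[0,\infty)$ and put $a_r=\|F\|_r\|F'\|_r$, with normalized norms. For an invertible affine map $\gamma$ of $\F_p$, let $U(\gamma)=\E_yF(y)F'(\gamma y)$. For every integer $h\ge3$,
\[
\E_\gamma(U-16a_1)_+^h\lesssim_h\frac{c_h\,a_1a_2^2}p+\frac{a_\infty^{h-2}a_2^2}{p^{h-1}},
\]
where $c_3=\log p$ and $c_h=(\max U)^{h-3}$ for $h>3$.
\end{lemma}

\begin{proof}
For dyadic $T$, the set $A_T=\{T\le F<2T\}$ has density $\alpha_T\le\min(\|F\|_1/T,\|F\|_2^2/T^2)$. Summing geometric series gives
\begin{equation}\label{lor}
\sum_TT\alpha_T^{2/3}\lesssim(\|F\|_1\|F\|_2^2)^{1/3},\qquad
\sum_TT\alpha_T^{1/h}\lesssim(\|F\|_\infty^{h-2}\|F\|_2^2)^{1/h}.
\end{equation}
Define $A'_{T'}$ and $\alpha'_{T'}$ likewise. For a pair of levels, the grid $A_T\times A'_{T'}$ has $m=p^2\alpha_T\alpha'_{T'}$ points. Let $j$ be the number of them on the graph of $\gamma$. Then $U$ lies between $\sum_{T,T'}TT'j/p$ and four times this sum. Split the terms into three groups.

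The terms with $j<4m/p$ contribute at most $16a_1$ to $U$.

Next take the remaining terms with $1\le j<4$. We have $\Pr(j\ge1)\le\E j=p\alpha_T\alpha'_{T'}$. By \eqref{lor}, their sum has $h$-th moment $\lesssim p^{1-h}a_\infty^{h-2}a_2^2$.

Finally, let $\max(4,4m/p)\le t\le\sqrt m$. By Theorem A, $O(m^2/t^3)$ lines contain at least $t$ grid points. Always $j\le\sqrt m$, so the last part of $j/p$ has weak $L^3$ norm $\lesssim p^{-1/3}(\alpha_T\alpha'_{T'})^{2/3}$. By \eqref{lor}, the third group has weak $L^3$ norm $\lesssim(a_1a_2^2/p)^{1/3}$. It is also $O(\max U)$, and the probability space has fewer than $p^2$ points. Integrating its distribution function finishes the proof.
\end{proof}

\emph{Anisotropic lines.} Here $\Pr(\theta\ell=\ell')\lesssim p^{1-d}$. On this event $|\nu_\ell|$ and $\E_z\nu_\ell^2$ are both at most $\sum_{\xi\in\ell\setminus0}|b_\theta(\xi)|\le(m_\ell m_{\ell'})^{1/2}$, because $|b_\theta|\le1$. So for $h\ge3$,
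\begin{equation}\label{an}
\sum_{\ell\text{ anisotropic}}\E|\nu_\ell|^h\lesssim p^{1-d}\Big(\sum_\ell m_\ell^{(h-1)/2}\Big)^2\le M^{h-1}/p^{d-1}.
\end{equation}

\emph{Isotropic lines.} Here $\Pr(\theta\ell=\ell')\lesssim p^{2-d}$. Choose a generator $e$ of each such $\ell$, and let $\varphi_\ell(y)=\sum_t\hf(te)\chi(ty)$. This is the mean of $f$ on $\{e\cdot x=y\}$. Given $\theta\ell=\ell'$, we have $\theta e=\alpha e'$ with $\alpha$ uniform in $\F_p^*$. So $\gamma y=(y+e\cdot z)/\alpha$ is a uniform invertible affine map, and
\[
\nu_\ell=\E_y\varphi_\ell(y)\varphi_{\ell'}(\gamma y)-1.
\]
Apply Lemma \ref{affine} to $F=\varphi_\ell1_{\varphi_\ell>2}$ and $F'=\varphi_{\ell'}1_{\varphi_{\ell'}>2}$. We have $a_1\le1$, $a_2^2\lesssim m_\ell m_{\ell'}$, $a_\infty\le M^2$ and $U\le M$. Also $|\nu_\ell|\le U+3$, so $|\nu_\ell|^n\lesssim\nu_\ell^2+(U-16a_1)_+^n$. By orthogonality, $\sum_\ell\E\nu_\ell^2$ is the variance in \eqref{var}. Hence
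\begin{equation}\label{is}
\sum_{\ell\text{ isotropic}}\E|\nu_\ell|^n\lesssim\frac{M^2}{p^{d-1}}+\frac{M^2}{p^{d-2}}\Big(\frac{M^{k-2}}p+\frac{M^{2k-2}}{p^k}\Big)\lesssim\frac{M^k}{p^{d-1}}.
\end{equation}
The last step uses $M^k\le p^{d-1}\le p^{k-1}$.

\emph{Pairs of lines.} For fixed $\theta$ and $\ell\ne\ell'$, the variables $\nu_\ell$ and $\nu_{\ell'}$ are independent as functions of $z$. So \eqref{orbit} gives
\begin{equation}\label{cross}
\E\sum_{\ell\ne\ell'}\nu_\ell^2\nu_{\ell'}^2\lesssim M^4/p^{2d-3}\le M^3/p^{d-1}.
\end{equation}
Either one line carries half of $\mathcal S^2$, or the cross terms carry half of $\mathcal S^4$. Therefore
\[
\mathcal S^n\lesssim\sum_\ell|\nu_\ell|^n+M^{n-4}\sum_{\ell\ne\ell'}\nu_\ell^2\nu_{\ell'}^2,
\]
and the first bound in \eqref{goals} follows.

\subsection{Regular pairs}
Put $\kappa=4/5$ if $d=4$, and $\kappa=1$ otherwise. Thus $\kappa>1-1/d$. Call $X\subset S_a$ \emph{uniform} if its nonempty intersections with lines through the origin have sizes within a factor $2$ of each other. For $P\subset X\times Y$ define
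\begin{gather*}
r(P)=\max_\eta\#\{(\xi,\xi')\in P:\xi+\xi'=\eta\},\\
D_P(c)=\#\{(\xi,\xi')\in P:\xi\cdot\xi'=c\},\qquad \delta(P)=\frac{\sum_cD_P(c)^2}{|X|^2|Y|^2}.
\end{gather*}

\begin{lemma}\label{count}
Let $X\subset S_a$ and $Y\subset S_b$ be uniform, with $a,b$ both zero or both nonzero. The regular pairs in $X\times Y$ can be partitioned into two sets $P$, each with $r(P)\delta(P)\lesssim p^{d-2-\kappa}$.
\end{lemma}

\begin{proof}
By symmetry assume $x=|X|\le|Y|$. If $\xi+\xi'=\eta$, then $\xi$ lies on the hyperplane
\[
H_\eta=\{\xi:2\xi\cdot\eta=Q(\eta)+a-b\}.
\]
By Lemma \ref{basic}, every set of independent pairs has $r\le\min(x,2p^{d-2})$. Also $\delta\le1$.

\emph{A Fourier bound.} Let $P$ be the set of regular pairs whose span is not totally isotropic. Let $w$ be the largest number of points of $X$ on a line through the origin. Then $r\lesssim x/w$. Indeed, if $a\ne0$ then $w\le2$. If $a=b=0$, then $Q(\eta)\ne0$, so $H_\eta$ meets each such line at most once.

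By Plancherel in $c$, Cauchy--Schwarz in $\xi$, and Plancherel on $V$,
\[
\sum_cD_P(c)^2\le\frac1p\sum_s\Big|\sum_{\xi\in X,\,\xi'\in Y}\chi(s\xi\cdot\xi')\Big|^2\le\frac{|X|^2|Y|^2}p+wp^{d-1}|X||Y|.
\]
Here we used that a vector has at most $w$ representations $s\xi$ with $s\ne0$, $\xi\in X$. Consequently
\begin{equation}\label{four}
r\delta\lesssim p^{d-3}+\min(x,p^{d-1}/x).
\end{equation}

\emph{The case $d\ge5$.} The right side of \eqref{four} is $O(p^{d-3})$. For the pairs with totally isotropic span, \eqref{null} gives $\delta\lesssim p^{-2}+\min(1,p^{2\lfloor d/2\rfloor}/x^2)$. For them $r\delta\lesssim p^{d-4}+p^{\lfloor d/2\rfloor}\lesssim p^{d-3}$.

\emph{A K\H ov\'ari--S\'os--Tur\'an bound for $d=3,4$.} Fix $c$. Call $\xi'\in Y$ a neighbour of $\xi\in X$ if the pair is regular and $\xi\cdot\xi'=c$. We claim that a linear hyperplane containing $\xi$ contains at most $B=2p^{d-3}$ neighbours of $\xi$.

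For $d=3$, a plane containing $\xi$ and a neighbour is nondegenerate, and we apply Lemma \ref{basic} inside it. For $d=4$, either $ab\ne0$ or $c\ne0$. So the neighbours in the hyperplane lie in an affine plane, which avoids the origin if $b=0$. If $Q$ is constant on an affine plane $v+W$, then $W$ is totally isotropic and $v\in W^\perp=W$. Thus $Q-b$ does not vanish identically on our plane, and the claim follows.

Count linearly independent tuples $(\xi,\xi'_1,\dots,\xi'_{d-1})$ in which each $\xi'_i$ is a neighbour of $\xi$. The claim and Lemma \ref{basic} give $\sum_\xi(\deg\xi-B)_+^{d-1}\le2|Y|^{d-1}$. By H\"older's inequality, every set $P$ of regular pairs satisfies
\begin{equation}\label{kst}
\delta(P)\le\frac{\max_cD_P(c)}{|X||Y|}\lesssim\frac{p^{d-3}}x+x^{-1/(d-1)}.
\end{equation}

\emph{The case $d=4$.} By \eqref{four} and \eqref{kst}, $r\delta\lesssim p+\min(x^{2/3},p^3/x)\lesssim p^{6/5}$.

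\emph{The case $d=3$.} Let $X_\eta$ be the set of $\xi$ such that $(\xi,\eta-\xi)$ is a regular pair in $X\times Y$. By \eqref{kst}, the pairs whose sum $\eta$ has $|X_\eta|\le4\sqrt x$ form a set with $r\delta\lesssim1$. It suffices to show that there are $O(x)$ other pairs, since these then have $\delta\lesssim x^{-2}$.

Suppose $X_\eta\ne\emptyset$. If $H_{\eta'}=H_\eta$, then $\eta'=t\eta$ with $(t-1)(tQ(\eta)-a+b)=0$. Regularity excludes $Q(\eta)=a-b=0$. So at most two sums give the same plane.

If $H_{\eta'}\ne H_\eta$, then $|X_\eta\cap X_{\eta'}|\le2$. Otherwise $Q$ is constant on a line $\xi+\langle e\rangle\subset H_\eta$ with $\xi\in X_\eta$. Then $e$ is isotropic and orthogonal to the nondegenerate plane $\langle\xi,\eta\rangle$, which is impossible.

Hence any $t$ of the sets $X_\eta$ with distinct planes have total size at most $x+t(t-1)$. If each has more than $4\sqrt x$ elements, then $t=\lceil\sqrt x\,\rceil$ is impossible. So $t<\sqrt x$ and their total size is at most $2x$. There are therefore at most $4x$ other pairs.
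\end{proof}

Put $\sigma_a=\sum_{S_a}|\hf|^2$. Partition $S_a$ by the dyadic size of $|\hf|$, grouping all values at most $(\sigma_a/p^d)^{1/2}$ together. Split each part by the dyadic size of its intersections with lines through the origin. This gives $O(\log^2p)$ uniform sets $X$, and numbers $\lambda_X$ with $|\hf|\le\lambda_X$ on $X$ and $\lambda_X^2|X|\lesssim\sigma_a$.

Let $X,X'\subset S_a$ and $Y,Y'\subset S_b$ be such sets. Let $P\subset X\times Y$ and $P'\subset X'\times Y'$ come from Lemma \ref{count}. By \eqref{orbit} and Cauchy--Schwarz,
\begin{align*}
\E_\theta\sum_\eta\#\{(\xi,\xi')\in P\cap\theta^{-1}P':\xi+\xi'=\eta\}^2
&\lesssim\big(r(P)r(P')\big)^{1/2}p^{3-2d}\sum_cD_P(c)D_{P'}(c)\\
&\lesssim p^{1-d-\kappa}|X||Y||X'||Y'|.
\end{align*}
By Plancherel in $z$, the corresponding part of $\Psi_{\rm reg}$ has $L^2(G)$ norm $\lesssim p^{(1-d-\kappa)/2}\sigma_a\sigma_b$. Sum over all parts and all $a,b$. Since $M\le p^{1-1/d}$ and $\kappa>1-1/d$,
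\[
\E|\Psi_{\rm reg}|^2\lesssim M^4p^{1-d-\kappa}\log^{16}p\lesssim M^3/p^{d-1}.
\]

\subsection{Exceptional pairs: notation}
For a plane $\Pi=\langle e,\omega\rangle$ and $\ell=\langle e\rangle$, put
\[
\varphi_s(y)=\sum_t\hf(s\omega+te)\chi(ty),\qquad \Phi=\Big(\sum_{s\ne0}|\varphi_s|^2\Big)^{1/2}.
\]
The mean of $f$ on $\{e\cdot x=y,\ \omega\cdot x=u\}$ is $\sum_s\varphi_s(y)\chi(su)$, and it lies in $[0,M]$. Hence
\begin{equation}\label{phi}
\varphi_{-s}=\overline{\varphi_s},\qquad|\varphi_s|\le\varphi_0\le M,\qquad\Phi^2\le M\varphi_0.
\end{equation}
Also $\E\varphi_0=1$, $\E(\varphi_0-1)^2=m_\ell$ and $\E\Phi^2=\sum_{\Pi\setminus\ell}|\hf|^2$.

\subsection{Exceptional pairs for $d=3$}
The degenerate planes are the $p+1$ planes $\Pi=e^\perp$ with $e$ isotropic. The only isotropic line in $\Pi$ is $\ell=\langle e\rangle$, so exceptional pairs occur only for $\nu^{\rm an}$. Each nonzero vector lies in at most two such planes. So the masses $m_\Pi=\E\Phi^2$ sum to at most $2M$.

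Let $\nu_\Pi=\sum\nu_{\ell_1}$, summed over the anisotropic lines $\ell_1\subset\Pi$. The pairs spanning $\Pi$ contribute $\nu_\Pi^2-\sum\nu_{\ell_1}^2$ to $\Psi_{\rm exc}$, and this function of $z$ has frequencies in $\Pi\setminus0$. By Plancherel, \eqref{an} with $h=4$, and \eqref{cross},
\begin{equation}\label{exc3}
\E|\Psi_{\rm exc}|^2\lesssim\sum_\Pi\E\nu_\Pi^4+M^3/p^2.
\end{equation}

Since $\Gamma$ is transitive on these planes, we may choose the vectors $\omega$ with a common value of $Q$. Condition on $\theta\Pi=\Pi'$, which has probability $1/(p+1)$. Then $\theta e=\alpha e'$ and $\theta\omega=\pm\omega'+\beta e'$. For each sign, $(\alpha,\beta)$ is uniform in $\F_p^*\times\F_p$. With $\gamma y=(y+e\cdot z)/\alpha$,
\[
\nu_\Pi=\sum_{s\ne0}\chi(s\,\omega\cdot z)\,\E_y\overline{\varphi_s(y)}\,\varphi'_{\pm s}(\gamma y)\,\chi(-s\beta\,\gamma y).
\]
Here $\gamma$, $\beta$ and $\omega\cdot z$ are independent and uniform.

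Let $A_1=\{\varphi_0<2\}$ and $A_T=\{T\le\varphi_0<2T\}$ for dyadic $2\le T\le M$. Then $A_T$ has density at most $1/T$. So $\Phi_T=\Phi1_{A_T}$ satisfies
\[
\|\Phi_T\|_1\le(m_\Pi/T)^{1/2},\qquad\|\Phi_T\|_2^2\le m_\Pi,\qquad\|\Phi_T\|_\infty\lesssim(MT)^{1/2}.
\]
Let $\nu_{T,T'}$ be the part of $\nu_\Pi$ with $y\in A_T$ and $\gamma y\in A'_{T'}$. Put $U=\E_y\Phi_T(y)\Phi'_{T'}(\gamma y)$. Then $|\nu_{T,T'}|\le U$. For fixed $\gamma$, orthogonality and \eqref{phi} give
\[
\E_{\beta,\,\omega\cdot z}|\nu_{T,T'}|^2=\frac1p\,\E_y1_{A_T}(y)1_{A'_{T'}}(\gamma y)\sum_{s\ne0}|\varphi_s(y)|^2|\varphi'_{\pm s}(\gamma y)|^2\le\frac{4TT'}p\,U.
\]
Put $\tau=(TT')^{1/2}$. By Lemma \ref{affine} with $h=3$, the conditional fourth moment satisfies
\[
\E|\nu_{T,T'}|^4\lesssim\frac{\tau^2}p\,\E U^3\lesssim\frac{Mm_\Pi m_{\Pi'}}p\Big(\frac1\tau+\frac{\tau\log p}p+\frac{\tau^3}{p^2}\Big).
\]
Since $M\le p^{2/3}$, the fourth roots of the bracket have bounded sum over dyadic $1\le T,T'\le M$. So the conditional fourth moment of $\nu_\Pi$ is $O(Mm_\Pi m_{\Pi'}/p)$. Averaging over $\Pi'$ and summing over $\Pi$ shows that \eqref{exc3} is $O(M^3/p^2)$.

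\subsection{Exceptional pairs for $d=4$}
We may assume that totally isotropic planes exist. Then each nonzero isotropic $\eta$ lies in exactly two of them. The group $\Gamma$ is transitive on the $\asymp p^3$ flags $\mathfrak f=(\eta,\Pi)$ with $0\ne\eta\in\Pi$. Choose $e,\omega$ depending only on $(\ell,\Pi)$, where $\ell=\langle\eta\rangle=\langle e\rangle$. For $s\ne0$ put
\[
v_{\mathfrak f}(s,t)=\hf(s\omega+t\eta)\,\hf(\eta-s\omega-t\eta),\qquad
\tilde v_{\mathfrak f}(s,\tau)=p^{-1/2}\sum_tv_{\mathfrak f}(s,t)\chi(-\tau t).
\]
With counting norms, $\sum_{\mathfrak f}\|\tilde v_{\mathfrak f}\|_2^2=\sum_{\mathfrak f}\|v_{\mathfrak f}\|_2^2\le M^2$. Let $\Theta_{\mathfrak f}=\sum_{\xi\in\Pi\setminus\ell}b_\theta(\xi)b_\theta(\eta-\xi)$. By Plancherel,
\[
\E|\Psi_{\rm exc}|^2\le2\sum_{\mathfrak f}\E_\theta|\Theta_{\mathfrak f}|^2.
\]

Given $\theta\mathfrak f=\mathfrak f'$, we have $\theta\omega=\alpha\omega'+\beta\eta'$ with $(\alpha,\beta)$ uniform in $\F_p^*\times\F_p$. Thus $\Theta_{\mathfrak f}=\sum_{s,t}\overline{v_{\mathfrak f}(s,t)}\,v_{\mathfrak f'}(\alpha s,t+\beta s)$, and
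\[
\E_\beta|\Theta_{\mathfrak f}|^2=\sum_c\Big|\sum_{s\tau=c}\overline{\tilde v_{\mathfrak f}(s,\tau)}\,\tilde v_{\mathfrak f'}(\alpha s,\tau)\Big|^2.
\]
For $c\ne0$, apply Cauchy--Schwarz and average over $\alpha$. These terms give at most $\|v_{\mathfrak f}\|_2^2\|v_{\mathfrak f'}\|_2^2/(p-1)$. Their total contribution is $O(M^4/p^4)$.

The term $c=0$ has $\tau=0$. For a multiplicative character $\psi$, put
\[
u_{\mathfrak f}(\psi)=(p-1)^{-1/2}\sum_{s\neq0}\tilde v_{\mathfrak f}(s,0)\overline{\psi(s)},\qquad W(\psi)=\sum_{\mathfrak f}|u_{\mathfrak f}(\psi)|^2.
\]
The average of this term over $\alpha$ is $\sum_\psi|u_{\mathfrak f}(\psi)|^2|u_{\mathfrak f'}(\psi)|^2$. So its total contribution is $\lesssim p^{-3}\sum_\psi W(\psi)^2$. Also $\sum_\psi W(\psi)\le M^2$.

If $\eta=\lambda e$, then $\tilde v_{\mathfrak f}(s,0)=p^{-1/2}\E_y|\varphi_s(y)|^2\chi(-\lambda y)$. Plancherel in $\lambda$ gives
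\[
W(\psi)\lesssim p^{-2}\sum_{(\ell,\Pi)}\E\Phi^4.
\]
Treating $\varphi_0\le2$ and $\varphi_0>2$ separately, \eqref{phi} gives $\Phi^4\le2M\Phi^2+4M^2(\varphi_0-1)^2$. Each plane contains $p+1$ lines and each line lies in two planes. Hence $W(\psi)\lesssim p^{-2}(pM^2+M^3)\lesssim M^2/p$. Altogether
\[
\E|\Psi_{\rm exc}|^2\lesssim M^4/p^4\le M^3/p^3.
\]
This proves \eqref{goals} and completes the proof of Theorem \ref{moment}.\qed

\section{The thresholds}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $K\ge1$. Take $M=p^d/|E|$ and $f=M1_E$, so that $M^k/p^{d-1}=K^{-k}$. Following the group action method of \cite{BHIPR}, define
\[
\rho(x_0,\dots,x_k)=\E_{g\in G}\prod_{i=0}^kf(gx_i).
\]
Then $\E\rho=1$ and $\E\rho^2=\E\nu^{k+1}$. We have $(1+t)^{k+1}\le1+(k+1)t+O(t^2+|t|^{k+1})$. So \eqref{var} and Theorem \ref{moment} give
\[
\E(\rho-1)^2\lesssim K^{-k}.
\]
A tuple with no congruent copy in $E$ has $\rho=0$. Hence $P_k(E)\ge1-O(K^{-k})$.

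For the converse, fix $e$ with $Q(e)\ne0$ and let $E=\{x:e\cdot x\in\{1,\dots,L\}\}$. Then $|E|=Lp^{d-1}$. Suppose $(x_0,\dots,x_k)$ has a congruent copy in $E$. Then some $e'\in S_{Q(e)}$ satisfies $e'\cdot(x_i-x_0)\in\{1-L,\dots,L-1\}$ for all $i$. A union bound over $e'$ gives $P_k(E)\lesssim p^{d-1}(L/p)^k=K^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowk}]
We use the isotropic quotient argument of \cite{PSX1,PSX2}. Suppose $d>k$. There are $\asymp p^{d-2}$ isotropic lines. By \eqref{null}, one of them, $\ell$, has
\[
\#\{(x,y)\in E^2:x-y\in\ell\}\lesssim|E|+|E|^2/p^{d-1}.
\]
By Cauchy--Schwarz, the image of $E$ in $V/\ell$ has $\gtrsim\min(|E|,p^{d-1})$ points. One of the $p$ cosets of $\ell^\perp/\ell$ contains $\gtrsim\min(|E|/p,p^{d-2})$ of them. The space $\ell^\perp/\ell$ is nondegenerate of dimension $d-2$, and passing to it preserves Gram matrices of edges.

Iterating, we reach a nondegenerate $k$-dimensional space $W$ and a set $E'\subset W$ with
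\[
|E'|\gtrsim\min\big(|E|p^{-(d-k)/2},\,p^k\big),
\]
all of whose Gram matrices occur in $E$. If $k=2$, the hypothesis makes $W$ anisotropic. For large $C$, which also forces $p$ to be large, Theorem \ref{main} gives $P_k(E')\ge1/2$. Degenerate tuples form a proportion $O(1/p)$ of $W^{k+1}$, and each nondegenerate class contains $\asymp p^{k(k+1)/2}$ tuples. So $E'$, and hence $E$, determines $\gtrsim p^{k(k+1)/2}$ nonsingular Gram matrices.

For optimality, write $V$ as the orthogonal sum of $W$ and $(d-k)/2$ hyperbolic planes. Let $U$ be a maximal totally isotropic subspace of the hyperbolic part. Let $E_0\subset W$ be the example from Theorem \ref{main}, of size $Kp^{k-1+1/k}$. Then $U+E_0$ has size $Kp^{(d+k)/2-1+1/k}$ and the same Gram matrices as $E_0$. It determines only $O(K^kp^{k(k+1)/2})$ nondegenerate classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allq}]
The quotient argument works over $\F_q$, so we may take $d=k\ge4$. In these dimensions Section \ref{high} uses primality only for the third group of terms in Lemma \ref{affine}, as applied in \eqref{is}.

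Over any field, $O(m^2/t^2)$ lines contain at least $t\ge2$ of $m$ given points. So that group has weak $L^2$ norm $\lesssim a_1\le1$. It is also pointwise $\lesssim a_2\lesssim(m_\ell m_{\ell'})^{1/2}$. Its contribution to \eqref{is} is therefore
\[
\lesssim q^{2-d}\sum_{\ell,\ell'}(m_\ell m_{\ell'})^{(d-1)/2}\le M^{d-1}/q^{d-2}.
\]
Thus, when $M^d\le q^{d-1}$, the proof of Theorem \ref{main} gives
\[
\E(\rho-1)^2\lesssim M^d/q^{d-1}+M^{d-1}/q^{d-2}.
\]
If $|E|\ge Cq^{d-1+1/(d-1)}$ with $C$ large, the condition on $M$ holds and both terms are $O(C^{1-d})$.
\end{proof}

\end{document}
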